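\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\soft}{\text{\tt Soft}\,}
\newcommand{\maxval}{\text{\rm maxval}}
\newcommand{\dist}{\text{\rm dist}}
\newcommand{\nb}{\text{\tt N}}
\newcommand{\nin}{\noindent}
\newcommand{\zz}{\mathbb{Z}}

\title{Graph coloring complexes without frozen colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz conjectured that $\chi(H)\geq d+2$ whenever $\thom(G,H)$ is connected or empty for every finite graph $G$ of maximal valency at most~$d$. We disprove this for locally finite graphs:

\begin{quote}
{\bf Theorem.} {\em For every $d\geq 3$ there is an infinite vertex-transitive graph $U$ of finite valency, with $\chi(U)=d+1$, such that $\thom(G,U)$ is connected or empty for every finite graph $G$ of maximal valency at most~$d$.}
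\end{quote}

\nin Finite quotients of $U$ have the same property for all $G$ without long isometric cycles. We also prove that the inequality between mobility and warmth, which underlies the known linear bound, is sharp. The conjecture for finite $H$ remains open.
\end{abstract}

\maketitle

\section{Introduction.}

The complex $\thom(G,H)$ has the graph homomorphisms $G\to H$ as its vertices, and its edges correspond to changing the image of a single vertex of~$G$. Confirming a conjecture of Babson \& Kozlov \cite{BK}, \v{C}uki\'c \& Kozlov \cite{CK} proved that $\thom(G,K_n)$ is $(n-d-2)$-connected if $G$ has maximal valency~$d$; a short proof was later found by Engstr\"om \cite{En}. In other words, $d+k+2$ colors suffice to make the coloring complexes of all such graphs $k$-connected.

It is natural to ask whether a target other than the complete graph could achieve the same with fewer colors. Lov\'asz predicted that it cannot.

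\begin{conj}[Lov\'asz; see {\cite[Conjecture 6.2.7]{Ko}}]\label{conj}
Let $H$ be a graph with at least one edge. If $\thom(G,H)$ is $k$-connected or empty for every finite graph $G$ of maximal valency at most $d$, then $\chi(H)\geq d+k+2$.
\end{conj}

This paper is about the original case $k=0$, which was posed for finite $H$ in the work of Brightwell \& Winkler \cite{BW}. They introduced two parameters, the mobility $m(H)$ and the warmth $w(H)$. In these terms the conjecture reads $m(H)\leq\chi(H)$, and their results give, for finite $H$,
\begin{equation}\label{eq:bw}
m(H)\leq 2w(H)-1\leq 2\chi(H)-1.
\end{equation}
They also verified the conjecture for $\chi(H)\leq 3$. Fadnavis, Kahle \& Martinez-Figueroa \cite{FKM} verified it for sparse random graphs, and they report that Lov\'asz may have an unpublished proof for $\chi(H)\leq 4$. Dochtermann \& Schultz \cite{DS} obtained a weaker form of Conjecture~\ref{conj}, logarithmic in $d$, from a family of topological test graphs.

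Our main result is that the statement fails as soon as $H$ is allowed to be locally finite, and that it fails already for $\chi(H)=4$.

\begin{thm}\label{main}
For every $n\geq 4$ there is an infinite vertex-transitive graph $U_n$, of valency at most $5n(n-1)$ and with $\chi(U_n)=n$, which has the following property. If $G$ is a finite graph of maximal valency at most $n-1$, then $\thom(G,U_n)$ is empty when some component of $G$ is $K_n$, and is nonempty and connected otherwise.
\end{thm}

The graph $U_n$ is periodic, and its quotients give a statement about finite graphs. Recall that a cycle in $G$ is \emph{isometric} if distances along it agree with distances in~$G$.

\begin{thm}\label{finite}
For all $n\geq 4$ and $\ell\geq 3$ there is a graph $H$ with $n(n-1)(2\ell+1)$ vertices and $\chi(H)=n$, such that $\thom(G,H)$ is connected or empty for every finite graph $G$ of maximal valency at most $n-1$ that has no isometric cycle longer than~$\ell$.
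\end{thm}

We do not settle the conjecture for finite~$H$. The two theorems show what a proof of it would have to involve. It must use the finiteness of $H$, and it must use test graphs with arbitrarily long isometric cycles. In particular, for $d\geq 3$, neither a finite list of test graphs nor the class of all test graphs of a given diameter can detect the conjectured bound. Our last result shows that the first inequality in \eqref{eq:bw} cannot be improved either.

\begin{thm}\label{sharp}
For every $k\geq 2$ there is a finite graph $H$ with $w(H)=k+1$ and $m(H)=2k+1$.
\end{thm}

The construction starts from a theorem of Feghali, Johnson \& Paulusma \cite{FJP}: for a connected graph $G$ of maximal valency $n-1\geq 3$, the only obstruction to the connectedness of $\thom(G,K_n)$ comes from frozen colorings, in which no vertex can be recolored. We replace $K_n$ by a graph whose vertices carry, besides a color, a certificate that the coloring is not frozen. Frozen colorings then disappear, and the work lies in showing that the certificates create no new components. In Section~\ref{s:W} we prove that, in their simplest form, they do not change the homotopy type at all. In Section~\ref{s:U} we make the valency finite and prove Theorems \ref{main} and~\ref{finite}. Theorem~\ref{sharp} is proved in Section~\ref{s:warm}.

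The certificates record a run of the ``whitening'' procedure, which is used to locate frozen variables in random constraint satisfaction problems, see e.g.\ \cite{ACR}. Labeling a vertex by its color together with a color it avoids goes back to the universal graphs for local colorings in~\cite{EFH}.

\section{Basic notations and definitions.}

\subsection{Notations and terminology.}

All graphs are undirected and have no loops or multiple edges. The letter $G$ always stands for a finite graph, while target graphs may be infinite. We write $[n]=\{1,\dots,n\}$. The set of neighbors of a vertex $v$ is $\nb(v)$, and $\maxval(G)$ is the maximal valency of~$G$.

An \emph{$n$-coloring} is a homomorphism $f:G\to K_n$. A vertex $v$ is \emph{free} in $f$ if some color different from $f(v)$ does not occur on $\nb(v)$. The coloring is \emph{frozen} if it has no free vertex.

\subsection{{\tt Hom} complexes and known results.}

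The cells of $\thom(G,H)$ are the functions $\eta$ that assign to each $v\in V(G)$ a finite nonempty list $\eta(v)\subseteq V(H)$, such that for every edge $(u,v)$ of $G$ each element of $\eta(u)$ is adjacent to each element of $\eta(v)$. Cells are ordered by inclusion of lists, and we identify the complex with this poset.

Two homomorphisms lie in the same component if and only if one can be turned into the other by changing the image of one vertex at a time. Thus the frozen colorings are exactly the isolated vertices of $\thom(G,K_n)$. Since $\thom(-,H)$ turns disjoint unions into products, it is enough to study connected graphs~$G$.

We use the following three results.

\begin{thm}[\cite{CK}]\label{ck}
The complex $\thom(G,K_n)$ is $(n-\maxval(G)-2)$-connected.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{FJP}}]\label{fjp}
Let $G$ be connected, with $\maxval(G)=n-1\geq 3$. Then all $n$-colorings of $G$ that are not frozen lie in one component of $\thom(G,K_n)$.
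\end{thm}

\begin{thm}[{\cite[Proposition 1.6]{Qu}}]\label{quillen}
An order-preserving map of posets $\pi:P\to Q$ is a homotopy equivalence if $\pi^{-1}(Q_{\leq q})$ is contractible for every $q\in Q$.
\end{thm}

By Theorem~\ref{ck}, the conclusion of Theorem~\ref{fjp} also holds when $\maxval(G)<n-1$.

\section{Removing the frozen colorings.}\label{s:W}

\begin{DEF}\label{def:W}
The vertices of the graph $W_n$ are the triples $(a,b,t)$ with $a,b\in[n]$, $a\neq b$, and $t\in\zz$. Two vertices $(a,b,t)$ and $(a',b',t')$ are adjacent if
\[
a\neq a',\qquad a'=b\ \Rightarrow\ t'>t,\qquad a=b'\ \Rightarrow\ t>t'.
\]
\end{DEF}

We call $a$ the \emph{color}, $b$ the \emph{spare color}, and $t$ the \emph{height}. So a vertex may see its spare color only on higher neighbors. The color is a homomorphism $W_n\to K_n$, and it induces an order-preserving map
\[
\pi:\thom(G,W_n)\to\thom(G,K_n).
\]

\begin{DEF}
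A cell $\eta$ of $\thom(G,K_n)$ is \textbf{soft} if there are an ordering $x_1,\dots,x_p$ of $V(G)$ and colors $a_i\in\eta(x_i)$, $b_i\in[n]\setminus\{a_i\}$, such that $b_i\notin\eta(x_j)$ whenever $j>i$ and $x_j\in\nb(x_i)$. The set of soft cells is denoted by $\soft(G,K_n)$.
\end{DEF}

\begin{lem}\label{softcomp}
A cell $\eta$ is soft if and only if any given vertex $f$ of $\eta$ is soft. Hence $\soft(G,K_n)$ is a union of components of $\thom(G,K_n)$.
\end{lem}

\begin{proof}
Call $v$ \emph{wide} if $|\eta(v)|\geq 2$. No color of $\eta(v)$ occurs in the list of a neighbor of~$v$. So at a wide vertex we may always use $f(v)$ and any other element of $\eta(v)$ as the two required colors, whatever the ordering.

If $\eta$ is soft, we make this choice at the wide vertices and keep the ordering and all other colors. This shows that $f$ is soft. If $f$ is soft, we put the wide vertices first, and list the remaining ones in the order given by $f$, with the same colors. This shows that $\eta$ is soft.
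\end{proof}

The next theorem needs no assumption on the valencies of~$G$.

\begin{thm}\label{htype}
For every finite graph $G$ and every $n\geq 2$, the map $\pi$ is a homotopy equivalence from $\thom(G,W_n)$ to $\soft(G,K_n)$.
\end{thm}

\begin{proof}
Given a homomorphism $G\to W_n$, order $V(G)$ by nonincreasing height. The spare color of a vertex occurs only on neighbors that precede it, so the underlying coloring is soft. By Lemma~\ref{softcomp}, $\pi$ takes values in $\soft(G,K_n)$.

Fix a soft cell $\eta$, with $x_i,a_i,b_i$ as in the definition, and let $X$ be the poset of all cells $\xi$ with $\pi(\xi)\leq\eta$. By Theorem~\ref{quillen} it suffices to show that $X$ is contractible. We show that $X$ is nonempty, and that the inclusion of any finite subposet $Z$ into $X$ is null-homotopic. Then all homotopy groups of $X$ vanish, and we are done.

Choose an integer $M$ larger than all heights occurring in $Z$, and set
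\[
y_i=(a_i,\,b_i,\,M+p-i),\qquad i\in[p].
\]
Let $i<j$, with $x_i$ and $x_j$ adjacent. We claim that $y_i$ is adjacent to every vertex $(a,b,t)$ of $W_n$ with $a\in\eta(x_j)$ and $t<M+p-i$. Indeed, $a\neq a_i$ because $\eta(x_i)\cap\eta(x_j)=\varnothing$, and $a\neq b_i$ by the choice of~$b_i$. The remaining condition holds because $y_i$ is the higher of the two vertices.

In particular, $y_i$ is adjacent to $y_j$, and to all elements of $\xi(x_j)$ for $\xi\in Z$. So $x_i\mapsto y_i$ is a vertex of~$X$. For $\xi\in Z$, let $\xi_i$ be obtained from $\xi$ by replacing the lists at $x_1,\dots,x_i$ with $\{y_1\},\dots,\{y_i\}$, and let $\xi_i^+$ be obtained from $\xi_{i-1}$ by adding $y_i$ to the list at~$x_i$. By the claim, all of these are cells of~$X$. They depend on $\xi$ in an order-preserving way, and
\[
\xi=\xi_0\leq\xi_1^+\geq\xi_1\leq\xi_2^+\geq\dots\leq\xi_p^+\geq\xi_p.
\]
Comparable order-preserving maps are homotopic, and $\xi_p$ does not depend on~$\xi$. Hence the inclusion of $Z$ is null-homotopic.
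\end{proof}

\begin{cor}\label{corW}
Let $n\geq 4$, and let $G$ be connected with $d=\maxval(G)\leq n-1$. Then $\thom(G,W_n)$ is homotopy equivalent to $\thom(G,K_n)$ with its isolated vertices deleted. In particular, it is either empty or $\max(0,n-d-2)$-connected.
\end{cor}

\begin{proof}
In a soft coloring the vertex $x_1$ is free. Conversely, suppose that $r$ is free in $f$, and order $V(G)$ by distance from~$r$. Each $v\neq r$ has an earlier neighbor, hence at most $n-2$ later ones. These miss one of the $n-1$ colors different from $f(v)$, so $f$ is soft. Now apply Theorems \ref{htype}, \ref{ck} and~\ref{fjp}.
\end{proof}

\nin{\bf Example.} Let $G$ be the $1$-skeleton of the $3$-dimensional cube. Giving the four antipodal pairs four different colors produces $24$ frozen colorings, so $\thom(G,K_4)$ is disconnected. None of them lifts to $W_4$, since a highest vertex would be free. The complex $\thom(G,W_4)$ is connected.

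\section{Finite valency and the main theorem.}\label{s:U}

The contraction in the previous section lifts one vertex far above its neighbors, so it relies on $W_n$ having infinite valency. We now bound the height differences, and replace that contraction by a more careful procedure.

\begin{DEF}
The graph $U_n$ is the spanning subgraph of $W_n$ consisting of the edges whose endpoints have heights differing by at most~$2$.
\end{DEF}

Permutations of the colors and translations of the height act transitively on $V(U_n)$, and the valency is at most $5n(n-1)$.

Until the end of Lemma~\ref{edge}, $G$ is a connected graph with $\maxval(G)\leq n-1$. We write a homomorphism $G\to U_n$ as a triple of functions $(f,g,h)$, giving the color, the spare color and the height, and call it a \emph{lift} of~$f$.

Fix an $n$-coloring~$f$. For a function $h:V(G)\to\zz$ put
\[
S_h(v)=[n]\setminus\bigl(\{f(v)\}\cup\{f(u)\mid u\in\nb(v),\ h(u)\leq h(v)\}\bigr).
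\]
By definition, $(f,g,h)$ is a homomorphism to $U_n$ if and only if $g(v)\in S_h(v)$ for all $v$, and
\begin{itemize}
\item[(A1)] $|h(u)-h(v)|\leq 2$ for every edge $(u,v)$.
\end{itemize}
If $v$ has a higher neighbor, then at most $n-2$ of its neighbors are not higher, so $S_h(v)\neq\varnothing$. If $v$ has no higher neighbor, then $S_h(v)\neq\varnothing$ exactly when $v$ is free. Hence a suitable $g$ exists if and only if
\begin{itemize}
\item[(A2)] every vertex which is not free in $f$ has a higher neighbor.
\end{itemize}
We call $h$ \emph{admissible} if it satisfies (A1) and (A2). If $r$ is free, then $-\dist(r,\cdot)$ is admissible, and a highest vertex of an admissible function is always free. So $f$ has a lift if and only if it is not frozen.

The crucial point is that conditions (A1) and (A2) can never lock each other.

\begin{lem}\label{raise}
Let $h\leq h'$ be two different admissible functions. Then there is a vertex $v$ with $h(v)<h'(v)$, such that increasing $h(v)$ by $1$ gives an admissible function.
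\end{lem}

\begin{proof}
Let $D=\{v\mid h(v)<h'(v)\}$. Call $u\in\nb(v)$ a \emph{drop} of $v$ if $h(u)=h(v)-2$. Raising $v$ does not affect (A2) at any other vertex. So it is enough to find $v\in D$ which has no drop, and which is either free or has a neighbor of height at least $h(v)+2$.

\smallskip
\nin{\sc Case 1:} \emph{some vertex of $D$ has a drop.} If $u$ is a drop of $x\in D$, then
\[
h'(u)\geq h'(x)-2>h(x)-2=h(u),
\]
so $u\in D$. Start at a vertex of $D$ with a drop, and keep passing to drops as long as possible. Heights decrease, so after at least one step we stop at a vertex $v\in D$ without a drop. The vertex visited just before $v$ is a neighbor of height $h(v)+2$.

\smallskip
\nin{\sc Case 2:} \emph{no vertex of $D$ has a drop.} Choose $v\in D$ with $h'(v)$ maximal. If $v$ is not free, then it has a neighbor $u$ with $h'(u)>h'(v)$. By maximality $u\notin D$, and therefore
\[
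h(u)=h'(u)\geq h'(v)+1\geq h(v)+2.\qedhere
\]
\end{proof}

\begin{lem}\label{fiber}
All lifts of a given coloring $f$ lie in one component of $\thom(G,U_n)$.
\end{lem}

\begin{proof}
For fixed $h$ the conditions $g(v)\in S_h(v)$ are independent of each other. So two lifts with the same height function are joined by changing spare colors one at a time.

Next, let $h$ and $\tilde h$ be admissible, where $\tilde h$ is obtained from $h$ by raising a single vertex~$v$. Then $S_h(u)\subseteq S_{\tilde h}(u)$ for all $u\neq v$. Hence any lift $(f,g,h)$ becomes a lift with height function $\tilde h$ after changing the image of $v$ alone. By Lemma~\ref{raise} and induction, lifts with comparable height functions lie in the same component.

Finally, let $h_1$ and $h_2$ be any two admissible functions. Their pointwise maximum satisfies (A1). It also satisfies (A2): if $v$ is not free and, say, $h_1(v)\geq h_2(v)$, then a neighbor that is higher than $v$ for $h_1$ is higher for the maximum as well. Since the maximum is comparable with both $h_1$ and $h_2$, the lemma follows.
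\end{proof}

\begin{lem}\label{edge}
If two $n$-colorings $f$ and $f'$ differ at exactly one vertex $r$, then they have lifts which differ only at~$r$.
\end{lem}

\begin{proof}
Put $h=-\dist(r,\cdot)$. For each $v\neq r$ choose a neighbor $v^*$ which is closer to~$r$; if $v\in\nb(r)$, then $v^*=r$. The set $\nb(v)\setminus\{v^*\}$ has at most $n-2$ elements, so we can choose a color $g(v)\neq f(v)$ which $f$ does not use on it. This set does not contain $r$, so $f'$ does not use $g(v)$ on it either. It contains all neighbors of $v$ that are not higher than~$v$.

Neither $f(r)$ nor $f'(r)$ occurs on $\nb(r)$. Hence sending each $v\neq r$ to $(f(v),g(v),h(v))$, and sending $r$ either to $(f(r),f'(r),0)$ or to $(f'(r),f(r),0)$, gives the two required lifts.
\end{proof}

\nin{\em Proof of Theorem~\ref{main}.} We may assume that $G$ is connected. We have seen that the colorings which lift to $U_n$ are those which are not frozen. All $n$-colorings of $K_n$ are frozen. If $G\neq K_n$, then $G$ has an $(n-1)$-coloring by Brooks' theorem, because $n-1\geq 3$, and every vertex is free in it. This settles when $\thom(G,U_n)$ is empty.

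Take two homomorphisms $G\to U_n$. By Theorems \ref{ck} and~\ref{fjp}, their colorings are joined by an edge-path in $\thom(G,K_n)$. Lemma~\ref{edge} lifts each edge of this path, and Lemma~\ref{fiber} connects the lifted edges to each other and to the two given homomorphisms. So $\thom(G,U_n)$ is connected.

Clearly $\chi(U_n)\leq n$. Suppose there were a homomorphism $c:U_n\to K_{n-1}$. The complex $\thom(K_{n-1},U_n)$ is nonempty and connected, while $\thom(K_{n-1},K_{n-1})$ is discrete. So $c\circ\varphi$ would be the same bijection for all $\varphi:K_{n-1}\to U_n$. This fails when $\varphi$ is precomposed with a transposition. Hence $\chi(U_n)=n$.
\qed

\medskip

\nin{\em Proof of Theorem~\ref{finite}.} Let $M=2\ell+1$, and let $H$ be the quotient of $U_n$ obtained by reducing heights modulo~$M$. The color gives a homomorphism $H\to K_n$, and $U_n\to H$ is a homomorphism, so $\chi(H)=n$. Since $M\geq 5$, each oriented edge of $H$ has a well-defined \emph{increment} of height in $\{-2,\dots,2\}$.

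Let $G$ be as in the statement, and let $\varphi:G\to H$. We claim that the increments sum to zero along every closed walk in~$G$. If not, take a shortest closed walk $C$ with nonzero sum; it is a cycle. If some path between two vertices of $C$ were shorter than both arcs of $C$ between them, it would split $C$ into two shorter closed walks, one of which has nonzero sum. So $C$ is isometric, and has length at most~$\ell$. Its sum is divisible by $M$ and has absolute value at most $2\ell<M$, so it is zero, a contradiction.

By the claim, the heights of $\varphi$ lift to integers, that is, $\varphi$ factors through~$U_n$. So every vertex of $\thom(G,H)$ is in the image of $\thom(G,U_n)$, which is connected or empty by Theorem~\ref{main}.
\qed

\begin{rem}
An isometric cycle of $G$ has length at most $2D+1$, where $D$ is the largest diameter of a component of~$G$. So for any $d\geq 3$ and $D$, a single finite graph of chromatic number $d+1$ passes all tests of maximal valency at most $d$ and diameter at most~$D$.
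\end{rem}

\begin{rem}
The restriction $n\geq 4$ is necessary, since the winding number argument for $\chi(H)\leq 3$ applies to infinite graphs too. If $H$ is bipartite and has an edge, then $\thom(K_2,H)$ is disconnected. If $\chi(H)=3$, take an odd cycle $C\to H$. Its image in $K_3$ has odd winding number. This number is constant on the components of $\thom(C,H)$, and it changes sign under a reflection of~$C$, so $\thom(C,H)$ is disconnected.
\end{rem}

\section{Mobility and warmth.}\label{s:warm}

In this section $H$ is finite, and we follow the conventions of \cite{FKM}, where the results of \cite{BW} are recalled in the form used here. The \emph{mobility} $m(H)$ is the largest $m$ such that $\thom(G,H)$ is connected or empty whenever $\maxval(G)\leq m-2$.

For $A\subseteq V(H)$ let $\nb(A)=\bigcup_{a\in A}\nb(a)$. A nonempty family of nonempty proper subsets of $V(H)$ is \emph{$k$-stable} if each member $A$ can be written as $\nb(A_1)\cap\dots\cap\nb(A_k)$ with $A_1,\dots,A_k$ in the family. The \emph{warmth} is characterized by the following fact from \cite{BW}: $w(H)\leq k+1$ if and only if $H$ has a $k$-stable family.

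\medskip

\nin{\em Proof of Theorem~\ref{sharp}.} Let $X$ be a finite $2k$-regular graph of girth at least $5$, which exists by \cite{ES}. Orient it along Euler tours, so that every vertex $x$ has a set $\nb^+(x)$ of exactly $k$ out-neighbors. Call $S\subseteq V(X)$ \emph{sparse} if it contains none of the sets $\nb^+(x)$; the empty set is sparse.

Let $H$ consist of $X$ together with a clique $Q$. The vertices of $Q$ are the pairs $(S,i)$, with $S$ sparse and $i\in[2k+1]$, and the neighbors of $(S,i)$ in $X$ are the elements of~$S$.

\smallskip
\nin{\bf Step 1:} $w(H)\leq k+1$. Since $k\geq 2$ and $X$ has no $4$-cycle, $x$ is the only common neighbor of $\nb^+(x)$ in~$X$. By the definition of sparse sets, $\nb^+(x)$ has no common neighbor in~$Q$. So the singletons $\{x\}$, $x\in V(X)$, form a $k$-stable family.

\smallskip
\nin{\bf Step 2:} $m(H)\geq 2k+1$. Let $\maxval(G)\leq 2k-1$, let $\varphi:G\to H$, and suppose that $R=\varphi^{-1}(V(X))$ is nonempty. The subgraph of $G$ induced by $R$ inherits an orientation from $X$, and it has fewer than $k|R|$ edges. So some $v\in R$ has fewer than $k$ out-neighbors.

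Put $x=\varphi(v)$ and $S=\varphi(\nb(v))\cap V(X)$. Then $\nb^+(x)\not\subseteq S$. Also, $S$ consists of neighbors of $x$, so it cannot contain $\nb^+(x')$ for $x'\neq x$, as $X$ has no $4$-cycle. Thus $S$ is sparse. We may therefore move $v$ to a vertex $(S,i)$ which is not the image of any of its at most $2k-1$ neighbors.

This decreases $|R|$. Repeating the step, we connect $\varphi$ to a homomorphism into~$Q$. As $|Q|\geq 2k+1\geq\maxval(G)+2$, the complex $\thom(G,Q)$ is connected by Theorem~\ref{ck}. Hence $\thom(G,H)$ is connected.

\smallskip
Together with \eqref{eq:bw}, the two steps give $2k+1\leq m(H)\leq 2w(H)-1\leq 2k+1$, so equality holds throughout.
\qed

\begin{rem}
The graphs in Theorem~\ref{sharp} have large chromatic number, so they say nothing against Conjecture~\ref{conj}. They show that the factor $2$ in \eqref{eq:bw} cannot be removed by an argument that passes through warmth alone.
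\end{rem}

\end{document}
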